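# The $p$-adic cohomology of the Drinfeld tower from three modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Colmez, Dospinescu and Nizioł which finds the $p$-adic local Langlands correspondence for $\mathrm{GL}_2(\mathbf Q_p)$ in the $p$-adic étale cohomology of the Drinfeld tower. Hyodo–Kato cohomology and its comparison theorems are replaced by a rigidity lemma, applied to three modular forms.

## Introduction

Let $p$ be any prime and $C$ a completed algebraic closure of $\mathbf Q_p$. Let $\mathcal G\supset W\supset I$ be the Galois, Weil and inertia groups of $\mathbf Q_p$.

Colmez, Dospinescu and Nizioł [CDN1] computed the multiplicity of an irreducible representation of $\mathcal G$ in the $p$-adic étale cohomology of the Drinfeld tower. They start from the description of the de Rham complex in [DL], and pass to étale cohomology by a comparison theorem for non-proper curves. We show that this comparison theorem can be avoided, for two reasons:

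- the group action forces the logarithmic forms on the tower to be described by a single Galois-stable subspace of a plane;
- such a subspace is determined by its position relative to three lines, and Shimura curves supply three lines.

### 0.1. The Drinfeld tower

Put $G=\mathrm{GL}_2(\mathbf Q_p)$ and $G'=G/p^{\mathbf Z}$. Let $\check G$ be the multiplicative group of the quaternion division algebra over $\mathbf Q_p$, with its congruence filtration $\check G_0\supset\check G_1\supset\cdots$. Let $\Omega$ be the Drinfeld half-plane over $C$. Drinfeld's coverings $\mathcal M_n$ carry an action of $G\times\check G\times W$, with the following properties (see [BC], [St] and the introductions of [DL], [Va]).

- $\mathcal M_n$ is finite étale and Galois over $\mathcal M_0=\Omega\times\mathbf Z$, with group $\check G_0/\check G_n$.
- $\pi_0(\mathcal M_n)$ is a torsor under $\mathbf Q_p^*/\mathrm{Nrd}\,\check G_n$, on which $(g,\check g,w)$ acts by $\det(g)^{-1}\mathrm{Nrd}(\check g)\,\mathrm{rec}(w)$.
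- The quotient $X=\mathcal M_n/p^{\mathbf Z}$ has a $G'\times \check G$-equivariant model $\Sigma$ over $\mathbf Q_p$. It is Galois over $\Omega$, with finite group $\Delta=\check G/p^{\mathbf Z}\check G_n$.

For a smooth curve $U$ over $C$, write
$$H^+(U)=\varprojlim_k H^1_{\text{ét}}(U,\mu_{p^k}),\qquad H_{\text{ét}}(U)=H^+(U)[1/p],\qquad H(U)=H^1_{\text{proét}}(U,\mathbf Q_p(1)).$$
Put $H_{\text{ét}}(\mathcal M_\infty)=\varinjlim_nH_{\text{ét}}(\mathcal M_n)$.

### 0.2. The multiplicity theorem

Let $L/\mathbf Q_p$ be finite. A two-dimensional de Rham $L$-representation $V$ of $\mathcal G$ is *supercuspidal* if its Weil–Deligne representation is absolutely irreducible. The classical Langlands, Jacquet–Langlands and $p$-adic Langlands correspondences attach to it representations $\mathrm{LL}(V)$, $\mathrm{JL}(V)$ and $\Pi(V)$. All normalisations are those of [CDN1].

**Theorem 0.1** ([CDN1, th. 0.2]). *Let $V$ be an absolutely irreducible $L$-representation of $\mathcal G$ of dimension at least $2$.*

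(i) *If $V$ is two-dimensional and supercuspidal, with Hodge–Tate weights $0,1$, then, as representations of $\check G\times G$,*
$$\mathrm{Hom}_W(V,L\otimes H_{\text{ét}}(\mathcal M_\infty))\cong \mathrm{JL}(V)\otimes_L\Pi(V)^*.$$

(ii) *For every other $V$, this space is zero.*

We enlarge $L$ freely. This is harmless: we obtain (i) as an isomorphism of Banach representations, which is unique up to a scalar by Schur's lemma and therefore descends.

### 0.3. The de Rham complex

The irreducible representations of $\Delta$ of dimension $>1$ are of the form $\mathrm{JL}(M)$, with $M$ a supercuspidal $(\varphi,\mathcal G)$-module of rank $2$ and slope $\frac12$. Fix such an $M$, and put
$$\pi=\mathrm{LL}(M),\qquad M_C=C\otimes_{\mathbf Q_p^{\rm nr}}M,\qquad M_{\rm dR}=M_C^{\mathcal G},\qquad Y[M]=\mathrm{Hom}_\Delta(\mathrm{JL}(M),L\otimes Y).$$
We abbreviate
$$H[M]=H(X)[M],\qquad H_{\text{ét}}[M]=H_{\text{ét}}(X)[M],\qquad \Omega^1[M]=\Omega^1(\Sigma)[M],\qquad C_L=C\otimes_{\mathbf Q_p}L.$$
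The letter $\mathcal L$ denotes a line in the $L$-plane $M_{\rm dR}$, and $\mathcal L_C=C\otimes_{\mathbf Q_p}\mathcal L$.

The map $\theta$ injects the Banach space $X^+_{\rm st}(M)=(\mathrm B^+_{\rm cris}\otimes M)^{\varphi=p}$ continuously into $M_C$. By [CF], [Co1],
$$X^+_{\rm st}(M)+\mathcal L_C=M_C,\qquad V_{\mathcal L}:=X^+_{\rm st}(M)\cap\mathcal L_C\ \text{ has dimension }2.\tag{0.2}$$
The $V_{\mathcal L}$ are absolutely irreducible and pairwise non-isomorphic. They are exactly the representations $V$ with weights $0,1$ and $\mathbf D_{\rm pst}(V(-1))\cong M$.

By [Co2], [CDP], the $\Pi_{\mathcal L}=\Pi(V_{\mathcal L})$ are admissible unitary completions of $\pi$. They are absolutely irreducible, pairwise non-isomorphic and residually of finite length. Hence $\pi$ is dense in any finite sum of distinct $\Pi_{\mathcal L}$. Dually, *the subspaces $\Pi_{\mathcal L}^*\subset\pi^*$ are linearly independent*.

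Call a vector of a Fréchet representation of $G$ *bounded* if its orbit is bounded. Like [CDN1], we start from the following result.

**Theorem 0.3** (Dospinescu–Le Bras, Colmez–Dospinescu). *There is an isomorphism $H^1_{\rm dR}(\Sigma)[M]\cong M_{\rm dR}\otimes_L\pi^*$ of Fréchet representations of $G$ with the following property. For every $\mathcal L$, the space $E_{\mathcal L}$ of bounded forms in $\Omega^1[M]$ with class in $\mathcal L\otimes\pi^*$ maps bijectively onto $\mathcal L\otimes\Pi_{\mathcal L}^*$. In particular, bounded exact forms are zero.*

Indeed, identify $M_{\rm dR}$ with its dual by an alternating form. The preimage of $\mathcal L\otimes\pi^*$ is then $(\Pi^{\rm an}_{\mathcal L})^*$ by [DL, th. 1.4], and its bounded vectors form $\Pi_{\mathcal L}^*$ by [CD, th. VII.11]. The paper [DL] is written for trivial central character and notes that this is inessential (rem. 1.3 a). We use it in general, as [CDN1] does.

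### 0.4. Logarithmic forms

After extension of scalars to $C$, a form $\omega\in\Omega^1(X)[M]$ has a class $[\omega]\in\mathrm{Hom}_L(\pi,M_C)$. The next statement is a version of the fundamental diagram [CDN1, th. 0.8].

**Theorem 0.4.** *The Hodge–Tate map is an isomorphism of Fréchet spaces*
$$\mathrm{dlog}:H[M]\xrightarrow{\ \sim\ }\{\omega\in\Omega^1(X)[M]\ :\ [\omega](\pi)\subset X^+_{\rm st}(M)\}.$$

The irreducibility of $\pi$ gives this with an unknown subspace $\mathbf X\subset M_C$ in place of $X^+_{\rm st}(M)$. Each modular form of weight two with local component $\pi$ shows that $\mathbf X$ satisfies (0.2) for one line. Three lines force $\mathbf X=X^+_{\rm st}(M)$.

### 0.5. Earlier proofs

In [CDN1], theorem 0.4 rests on equivariant semistable models, Hyodo–Kato cohomology of the tower, relative period sheaves, the semistable comparison theorem and a closed range theorem for $\mathrm{dlog}$. Part of this can now be replaced by general comparison theorems for non-proper spaces [CDN2], [CDN3]. This is the route of [Va], which treats arbitrary weights. Part (ii) of theorem 0.1 was simplified in [CDN4, th. 5.10], by first computing the multiplicities of representations of $G$.

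Our argument appeals to none of these tools, and to no result of those papers. It also uses only the identification of theorem 0.3, so there is no second identification, coming from Hyodo–Kato theory, to match with it.

We use instead two facts on the Galois module $C$, due to Fontaine [Fo], and a weak form of Emerton's local-global compatibility. Such a compatibility already underlies [DL]. The appendix proves the version we need.

Several ideas are taken from [CDN1]: the passage to bounded vectors, formula (2.2), the transfer of classes to a proper curve, and the use of Jacobson's density theorem and of Shimura curves. The main new point is the identification of $\mathbf X$ by propositions 3.5 and 4.3.

## 1. Étale classes and the Hodge–Tate map

### 1.1. Annuli

If $U$ is quasi-compact, $H(U)=H_{\text{ét}}(U)$ is a Banach space with unit ball $H^+(U)$. A unit $f$ has a Kummer class $(f)$. For $h\in\mathcal O(U)$ put $\exp h=p^{-N}(e^{p^Nh})$, with $N\gg0$. This defines a continuous linear map $\mathcal O(U)\to H(U)$ which kills the constants.

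We use the following standard facts [Sc, th. 3.20, prop. 3.23, lemma 3.24]. There is a functorial $\mathbf Q_p$-linear map $\mathrm{dlog}:H(U)\to\Omega^1(U)$ sending $(f)$ to $df/f$, and hence $\exp h$ to $dh$. If $U$ is proper, the kernel of its $C$-linear extension is $H^1(U,\mathcal O)(1)$.

**Lemma 1.1.** (i) *A class on an open annulus which is killed by $\mathrm{dlog}$ vanishes on every affinoid of the annulus.*

(ii) *If $U$ is affinoid, $\mathrm{dlog}$ is continuous.*

*Proof.* Let $A$ be a closed annulus with coordinate $t$, and $A'$ a concentric closed annulus in its interior. Since $\mathrm{Pic}\,A=0$, any $c\in H^+(A)$ is a sum $\sum_kp^k(f_k)$ with $f_k=t^{j_k}(1+h_k)$, where $|h_k|<1$ and $h_k$ has no constant term. On $A'$ we have $|h_k|\le r$, for an $r<1$ depending only on $A$ and $A'$. Hence
$$c|_{A'}=j\cdot(t)+\exp h,\qquad \mathrm{dlog}\,c|_{A'}=j\,dt/t+dh,$$
where $j\in\mathbf Z_p$ and $h=\sum p^k\log(1+h_k)$ lies in a fixed bounded set. If $\mathrm{dlog}\,c=0$, then $j=0$ and $h$ is constant. This proves (i).

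For (ii), choose such an $A$ in each component of $U$. The composite of $\mathrm{dlog}$ with the injection $\Omega^1(U)\to\bigoplus\Omega^1(A')$ is bounded, so the closed graph theorem applies. ∎

### 1.2. Bounded classes

For a subset $T$ of the Bruhat–Tits tree, let $U_T$ be its preimage in $X$. Write $U_r$ when $T$ is the closed ball of rational radius $r$ about the standard vertex. These affinoids exhaust $X$. By the Mittag-Leffler condition in degree $0$, we have $H^+(X)=\varprojlim H^+(U_r)$ and $H(X)=\varprojlim H(U_r)$. The latter is a Fréchet space.

**Proposition 1.2.** *$H_{\text{ét}}(X)$ is the space of bounded vectors of $H(X)$.*

*Proof.* One inclusion holds because $H^+(X)$ is bounded and $G$-stable.

Since $X\to\Omega$ is finite étale, there is an integer $R$ such that $\pi_0(U_T)=\pi_0(X)$ for every subtree $T$ containing the ball of radius $R$ about some vertex. Let $c$ be bounded. After scaling, it is integral above the ball of radius $R+1$ about every vertex.

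Enumerate the vertices so that each is adjacent to an earlier one, and adjoin these balls one at a time. Each overlap is a subtree containing a ball of radius $R$, so $H^0$ contributes nothing to the Mayer–Vietoris sequence. Thus $H^+$ of each union is the fibre product of $H^+$ of its two pieces over $H^+$ of the overlap. These groups are torsion-free, so $c$ is integral on each union, and hence on $X$. ∎

### 1.3. The contribution of the half-plane

**Lemma 1.3.** *Let $V$ be as in theorem 0.1 and $\tau$ a character of $\Delta$. There is no nonzero $I$-equivariant map from $V$ to the $\tau$-part of $L\otimes H_{\text{ét}}(X)$.*

*Proof.* The character $\tau$ factors through $\mathrm{Nrd}$, so this part comes from the quotient $\Omega\times\pi_0(X)$ of $X$. We have $\mathrm{Pic}\,\Omega=0$, and $\mathcal O(\Omega)^*/C^*$ is canonically the group of $\mathbf Z$-valued measures of mass zero on $\mathbf P^1(\mathbf Q_p)$ [FP, §2.7]. So $\mathcal G$ acts trivially on $H^+(\Omega)$, and by a character $\eta$ on the $\tau$-part. If $(V^*\otimes\eta)^I\ne0$, then $V^*\otimes\eta$ is unramified by irreducibility, and hence of dimension one. ∎

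## 2. Multiplicities of Galois representations

In this section we assume theorem 0.4, which is proved in §4, and deduce theorem 0.1.

### 2.1. Multiplicities in $H_{\text{ét}}[M]$

**Proposition 2.1.** *Let $V$ be absolutely irreducible. Then $\mathrm{Hom}_W(V,H_{\text{ét}}[M])$ is isomorphic to $\Pi_{\mathcal L}^*$ if $V\cong V_{\mathcal L}$. It is zero if $V$ is not of this form over any finite extension of $L$.*

*Proof.* Let $E\subset\Omega^1[M]$ be the space of bounded forms. Put
$$P=\mathrm{Hom}_W(V,C_L),\qquad Q=\mathrm{Hom}_W(V,X^+_{\rm st}(M))\subset P\otimes M_{\rm dR}.$$
Here $W$ can be replaced by $\mathcal G$, by density, and both spaces are finite-dimensional. Since $\Omega^1(X)[M]=C_L\widehat\otimes_L\Omega^1[M]$, theorem 0.4 and proposition 1.2 give
$$\mathrm{Hom}_W(V,H_{\text{ét}}[M])=\{\omega\in P\otimes E\ :\ [\omega]\in Q\otimes\pi^*\}.\tag{2.2}$$
Moreover $Q\cap(P\otimes\mathcal L)=\mathrm{Hom}_W(V,V_{\mathcal L})$ for every $\mathcal L$.

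If $V\cong V_{\mathcal L}$, then $P$ is a line. The space $Q$ contains $P\otimes\mathcal L$ and no other $P\otimes\mathcal L'$, so $Q=P\otimes\mathcal L$. Thus (2.2) is $E_{\mathcal L}\cong\Pi_{\mathcal L}^*$. The isomorphism is bounded by the closed graph theorem.

In the other case, take $\omega$ in (2.2). Let $E_0$ be the image of $\omega:P^*\to E$, and $F_0$ the image of $[\omega]:Q^*\to\pi^*$. A nonzero $\xi\in M_{\rm dR}^*$, applied to de Rham classes, gives a map $\xi_*:E\to\pi^*$ with kernel $E_{\ker\xi}$. As $1\otimes\xi:Q\to P$ is injective, its transpose is surjective. Hence
$$\xi_*(E_0)=F_0\quad\text{for every }\xi\ne0,$$
and this remains true over every finite extension of $L$.

The $E_{\mathcal L}$ are linearly independent, so the finite-dimensional space $E_0$ meets one of them trivially. Therefore $E_0$ and $F_0$ have the same dimension $d$. Now $\det(\xi_*:E_0\to F_0)$ is a binary form of degree $d$ in $\xi$, with no nontrivial zero over $\overline L$. So $d=0$ and $\omega=0$. ∎

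### 2.2. Proof of theorem 0.1

It remains to remove the quotient by $p^{\mathbf Z}$. It suffices to compute
$$Y(V)=\mathrm{Hom}_W(V,L\otimes H_{\text{ét}}(\mathcal M_n))$$
for large $n$, since this space is the $\check G_n$-invariants of its analogue at any higher level. Let $z$ be the isometry of $Y(V)$ given by $p\in\check G$.

*The eigenspaces of $z$.* By lemma 1.3,
$$Y(V)^{z=1}=\bigoplus_M\mathrm{JL}(M)\otimes\mathrm{Hom}_W(V,H_{\text{ét}}[M]).$$
By proposition 2.1, this is $\mathrm{JL}(V)\otimes\Pi(V)^*$ if we are in case (i) and $p$ acts trivially on $\mathrm{JL}(V)$. Otherwise it is zero.

An unramified unitary character $\eta$ defines a bounded function on $\pi_0(\mathcal M_n)$. Multiplication by it gives
$$Y(V\otimes\eta)\cong Y(V)\otimes(\eta\circ\mathrm{Nrd})\otimes(\eta^{-1}\circ\det),$$
and $\mathrm{JL}(V)\otimes\Pi(V)^*$ obeys the same rule. So in case (ii), $z$ has no eigenvalue in $\overline L$. In case (i) it has exactly one, with eigenspace $\mathrm{JL}(V)\otimes\Pi(V)^*$.

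It is therefore enough to show that $z$ is killed by a nonzero polynomial, which is separable in case (i).

*The polynomial.* Choose $w\in W$ which translates the factor $\mathbf Z$ of $\mathcal M_0$ as $z$ does. Identify $X$ with the part of $\mathcal M_n$ above $\{0,1\}$. As $W$ is transitive on $\mathbf Z$, restriction is an injection
$$Y(V)\hookrightarrow\mathrm{Hom}_I(V,L\otimes H_{\text{ét}}(X)).$$
It carries the operator $z^{-1}=z^{-1}w$ to $w$. The characters of $\Delta$ contribute nothing to the target.

Bounded exact forms vanish over $C$ too, as one sees in a Banach basis of $C$. Hence $H_{\text{ét}}[M]$ injects into $\mathrm{Hom}_L(\pi,X^+_{\rm st}(M))$. We are reduced to the action of $w$ on the finitely many spaces
$$N=\mathrm{Hom}_I(V,X^+_{\rm st}(M))\subset\big((V^*\otimes\mathrm B_{\rm cris}\otimes M)^I\big)^{\varphi=p}.$$
The $I$-invariants on the right form a finite-dimensional isocrystal over $\breve{\mathbf Q}_p$, so $N$ is finite-dimensional over $\mathbf Q_p$.

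In case (i) this isocrystal is $\breve{\mathbf Q}_p\otimes\mathrm{Hom}(\mathbf D_{\rm pst}(V),M)$. So $N$ embeds $W$-equivariantly in a scalar extension of $\mathrm{Hom}(\mathrm{WD}(V),\mathrm{WD}(M))$. Both Weil representations are irreducible, so some power of $w$ acts on $N$ by a nonzero scalar. ∎

## 3. The lines supplied by Shimura curves

This section does not use §2.

### 3.1. Uniformisation

Fix a definite quaternion algebra $B$ over $\mathbf Q$, split at $p$, and put $\mathbb G^p=(B\otimes\mathbf A_f^p)^*$. For $K\subset\mathbb G^p$ compact open, let $\Gamma_K$ be the image of $B^*\cap K$ in $G'$. These groups are discrete and cocompact. Their intersection is trivial: it is central, hence inside $\{\pm1\}$, and $-1$ is not a power of $p$ modulo $p^3-1$.

For small $K$ we have
$$Z_K:=B^*\backslash(\Sigma\times\mathbb G^p/K)=\coprod_i\Gamma_i\backslash\Sigma,$$
with finitely many groups $\Gamma_i$ acting freely on the tree, one of them being $\Gamma_K$. By the Čerednik–Drinfeld theorem [BC], $Z_K$ is the Shimura curve of level $p^{\mathbf Z}\check G_nK$ for the algebra obtained from $B$ by exchanging the invariants at $p$ and $\infty$.

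Let $f=\pi\otimes f^p$ run over the automorphic representations of $B^*$ which are trivial at infinity and have component $\pi$ at $p$. The $f^p$ are irreducible and pairwise non-isomorphic. Let $\rho_f$ be the Galois representation of $f$, and $V_f=\rho_f|_{\mathcal G}$. The Jacquet–Langlands correspondence and Eichler–Shimura theory [Ca] give, over $\overline L$,
$$\varinjlim_K\Omega^1(Z_K)[M]=\bigoplus_ff^p,\qquad\varinjlim_KH(Z_{K,C})[M]=\bigoplus_fV_f\otimes f^p.\tag{3.1}$$

For a $G'$-module $Y$, let $\mathcal A(Y)$ be the space of $B^*$-equivariant functions $\mathbb G^p\to Y$ which are right invariant under some $K$. Thus $\mathcal A(Y)^K=\bigoplus_iY^{\Gamma_i}$.

An element $\lambda\in\mathcal A(\pi^*)$ amounts to a $G$-map from $\pi$ to automorphic forms, sending $v$ to the function $(g,x)\mapsto\langle\lambda(x),gv\rangle$ on $G\times\mathbb G^p$. In particular the coinvariants $\pi_{\Gamma_i}$ are finite-dimensional. For any vector space $S$ we obtain, over $\overline L$,
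$$\mathcal A(\mathrm{Hom}_L(\pi,S))=S\otimes\mathcal A(\pi^*)=\bigoplus_fS\otimes f^p.\tag{3.2}$$

The first space in (3.1) is $\mathcal A(\Omega^1[M])$. The groups $H^0(X)$ and $H^2(Z_{K,C})$ have no $M$-part, because $\check G$ acts on them through $\mathrm{Nrd}$. The Hochschild–Serre spectral sequence for $X\to\Gamma_i\backslash X$ therefore gives
$$\mathcal A(H[M])=\varinjlim_KH(Z_{K,C})[M],\qquad H^1(\Gamma_i,H[M])=0.\tag{3.3}$$

### 3.2. The line of a modular form

A differential form invariant under a cocompact subgroup of $G'$ is bounded. So the class map $\mathcal A(\Omega^1[M])\to M_{\rm dR}\otimes\mathcal A(\pi^*)$ is injective. By Schur's lemma it sends $f^p$ onto $\mathcal L_f\otimes f^p$, for a line $\mathcal L_f$ defined over a finite extension of $L$.

**Proposition 3.4.** *The elements of $f^p\subset\mathcal A(\pi^*)$ take values in $\Pi_{\mathcal L_f}^*$, and $V_f\cong V_{\mathcal L_f}$.*

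*Proof.* The first assertion follows from theorem 0.3. It says that the embeddings of $\pi$ into automorphic forms attached to $f$ extend continuously to $\Pi(V_{\mathcal L_f})$. The second assertion is then proposition A.1. ∎

**Proposition 3.5.** *There are infinitely many distinct lines $\mathcal L_f$.*

*Proof.* Suppose that they all lie among distinct lines $\mathcal L_1,\dots,\mathcal L_r$, and put $\Pi=\bigoplus_i\Pi_{\mathcal L_i}$. Then $(\pi^*)^{\Gamma_K}\subset\Pi^*$ for every small $K$.

The space $\pi$ is dense in $\Pi$, and $\Pi$ is residually of finite length. So finitely many $v_j\in\pi$ generate the unit ball of $\Pi$ modulo $p$ under $G$, and
$$\|\mu\|=\sup_{g,j}|\mu(gv_j)|\qquad(\mu\in\Pi^*).$$

Take a nonzero smooth $\lambda\in\pi^*$. Its matrix coefficients have compact support in $G'$, because $\pi$ is supercuspidal. The Poincaré series $\lambda_K=\sum_{\gamma\in\Gamma_K}\gamma\lambda$ is therefore defined, and tends to $\lambda$ pointwise on $\pi$ as $K$ shrinks. It lies in $\Pi^*$, and the ultrametric inequality gives
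$$\|\lambda_K\|\le\sup_{g,j}|\lambda(gv_j)|<\infty.$$
Hence $\lambda\in\Pi^*$, and some $E_{\mathcal L_i}$ contains a nonzero smooth vector.

But a form $h\,dt$ on $\Sigma$ fixed by an open subgroup of $G$ is zero, where $t$ is the coordinate on $\Omega$. Indeed, the coefficients $a_k$, $k\geq1$, of the characteristic polynomial of $h$ over $\mathcal O(\Omega)$ satisfy $u^ka_k(ut+b)=a_k(t)$ for all $(u,b)\in\mathbf Q_p^2$ near $(1,0)$. So they are constant, and then zero. ∎

## 4. The kernel and the image of $\mathrm{dlog}$

We use two classical facts on curves. For each integer $m\geq 0$ there is an $\varepsilon\in(0,1)$ such that the part of $X$ above the points at distance in $(m,m+\varepsilon)$ from the standard vertex is a disjoint union of open annuli. This follows from semistable reduction. The union of $U_m$ with these annuli is a wide open curve, so its $H^1_{\rm dR}$ is finite-dimensional [Cn, §4], and hence separated.

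### 4.1. The kernel

**Proposition 4.1.** *If $c\in H(U_{m+1})[M]$ and $\mathrm{dlog}\,c=0$, then $c|_{U_m}=0$.*

*Proof.* Take $K$ so small that $U_{m+1}$ embeds in $Z=Z_{K,C}$. Choose rationals $m<r<r'<m+\varepsilon$. Cover $Z$ by $U_{r'}$ and by the complement $U'$ of $\bigcup_{s<r}U_s$. By lemma 1.1, $c$ vanishes on the overlap. By Mayer–Vietoris, $c|_{U_{r'}}$ extends to a class in $H(Z)[M]$ which is zero on $U'$. This class is killed by $\mathrm{dlog}$.

The kernel of $\mathrm{dlog}$ on $H(Z)[M]$ is a subrepresentation whose extension to $C$ lies in $H^1(Z,\mathcal O)(1)$. So it does not have the weight $0$. But by (3.1) and proposition 3.4, $H(Z)[M]$ is a sum of irreducible representations with weights $0,1$. The kernel is therefore zero. ∎

### 4.2. The image

Let $\mathbf X\subset M_C$ be the $L$-span of the vectors $[\mathrm{dlog}\,c](v)$, for $c\in H[M]$ and $v\in\pi$. It is stable under $\mathcal G$.

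**Proposition 4.2.** *The sequence*
$$0\to H[M]\xrightarrow{\mathrm{dlog}}\Omega^1(X)[M]\to\mathrm{Hom}_L(\pi,M_C/\mathbf X)\to0$$
*is exact.*

*Proof.* Injectivity follows from proposition 4.1. Surjectivity holds because $X$ is Stein and $H^1_{\rm dR}(X)[M]=\mathrm{Hom}_L(\pi,M_C)$.

Suppose that $[\omega](\pi)\subset\mathbf X$, and fix $m$. The space $\mathrm{Hom}_L(\pi,M_C)$ is a countable product of Banach spaces. A continuous linear map from it to a normed space factors through finitely many coordinates. Apply this to restriction to the wide open curve above. We get a finite-dimensional subspace $\pi_m\subset\pi$ such that any form whose class vanishes on $\pi_m$ is exact on $U_m$.

By Jacobson's density theorem, every linear map $\pi_m\to\pi$ is induced by an element of $L[G]$. The classes $[\mathrm{dlog}\,c]$ form an $L[G]$-module, so their restrictions to $\pi_m$ fill up $\mathrm{Hom}_L(\pi_m,\mathbf X)$. Hence for some $c\in H[M]$ we have, on $U_m$,
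$$\omega=\mathrm{dlog}\,c+dh=\mathrm{dlog}\,c_m,\qquad c_m:=c+\exp h\in H(U_m)[M].$$
By proposition 4.1 the classes $c_{m+1}|_{U_m}$ are compatible. They define a preimage of $\omega$ in $H[M]$. ∎

In particular, for any $v\neq0$, the continuous map $c\mapsto[\mathrm{dlog}\,c](v)$ sends the Fréchet space $H[M]$ onto $\mathbf X$.

### 4.3. Three lines suffice

Fontaine's almost $C$-representations form an abelian full subcategory of the Banach representations of $\mathcal G$. It contains the $C(j)$, the finite-dimensional representations $V$, and the quotients $C^d/V$. We need two results of [Fo], namely th. 3.1 and a case of the duality theorem:

- the continuous $\mathbf Q_p[\mathcal G]$-endomorphisms of $C$ are the scalars in $\mathbf Q_p$;
- $\mathrm{Ext}^1(C,V)$ is dual to $\mathrm{Ext}^1(V,C(1))$.

**Proposition 4.3.** *Let $\mathbf X_1,\mathbf X_2\subset M_C$ be $L[\mathcal G]$-submodules, each the image of a Fréchet space under a continuous linear map. Suppose that for three distinct lines $\mathcal L$, and for $j=1,2$,*
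$$\mathbf X_j+\mathcal L_C=M_C,\qquad\mathbf X_j\cap\mathcal L_C\cong V_{\mathcal L}.$$
*Then $\mathbf X_1=\mathbf X_2$, and this subspace is closed.*

*Proof.* Choose coordinates $(x,y)$ on $M_{\rm dR}$ in which the lines are $y=0$, $x=0$ and $x=y$. Let $V_0,V_1,V_2$ be the corresponding representations. Each $\mathrm{Hom}_{\mathcal G}(V_i,C_L)$ is a line, so $C_L$ contains exactly one copy of $V_i$. Let $q:C_L\to C_L/V_0$ be the projection. It is injective on $V_1$ and on $V_2$.

The hypothesis on the first line says that
$$\mathbf X_j=\{(x,y)\in C_L^2\ :\ q(x)=u_j(y)\}$$
for an $L[\mathcal G]$-linear map $u_j:C_L\to C_L/V_0$. The Fréchet space mapping onto $\mathbf X_j$ maps onto $C_L$ through $y$, so $u_j$ is continuous by the open mapping theorem. Thus $\mathbf X_j$ is closed. The other two lines give
$$u_j=0\ \text{ on }V_1,\qquad u_j=q\ \text{ on }V_2.$$

The space of continuous $L[\mathcal G]$-maps $C_L\to C_L/V_0$ is the middle term of the exact sequence
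$$\mathrm{Hom}(C,C_L)\to\mathrm{Hom}(C,C_L/V_0)\to\mathrm{Ext}^1(C,V_0).$$
The left term is $L$. The dual of the right term injects into $H^1(\mathcal G,C\otimes V_0^*(1))$, which is an $L$-line by Tate's theorem [Ta], since $V_0$ has weights $0,1$. So the middle term has dimension at most $2$ over $L$.

The maps $q$ and $u_1$ are linearly independent, hence $u_2=aq+bu_1$ with $a,b\in L$. Restriction to $V_1$ gives $a=0$. Restriction to $V_2$ then gives $b=1$. ∎

### 4.4. Proof of theorem 0.4

Apply $\mathcal A$ to the sequence of proposition 4.2. It stays exact, by (3.3). By (3.1) and (3.2), the multiplicity spaces of $f^p$ form an exact sequence of $\mathcal G$-modules
$$0\to V_f\to(\mathcal L_f)_C\to M_C/\mathbf X\to0,$$
whose last map is induced by the inclusion $\mathcal L_f\subset M_{\rm dR}$. Together with proposition 3.4, this says that
$$\mathbf X+(\mathcal L_f)_C=M_C,\qquad\mathbf X\cap(\mathcal L_f)_C\cong V_{\mathcal L_f}.$$

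By proposition 3.5 there are three distinct lines $\mathcal L_f$, which we may assume defined over $L$. By (0.2) and proposition 4.3, $\mathbf X=X^+_{\rm st}(M)$, and this space is closed in $M_C$. So $\mathrm{dlog}$ is a continuous bijection from $H[M]$ onto the closed subspace in the statement. The open mapping theorem completes the proof. ∎

## Appendix A. Local-global compatibility

We need the following statement with no hypothesis on $p$ or on the residual representation. The proof is Emerton's density argument [Em], in the Cayley–Hamilton form used by Paškūnas [Pa] and Tung [Tu].

Let $\zeta$ be the central character of $\pi$, and take $K$ small. Let $\mathcal C$ be the admissible Banach representation of continuous functions $B^*\backslash(G'\times\mathbb G^p/K)\to L$ with central character $\zeta$ under $G$. Let $\mathcal C^0$ be its unit ball. Normalise the Hecke operators $T_\ell$ so that they act on a classical form $g$, of any weight, by $\mathrm{tr}\,\rho_g(\mathrm{Frob}_\ell)$. All the $\rho_g|_{\mathcal G}$ have determinant $\delta=\zeta\chi_{\rm cyc}$.

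**Proposition A.1.** *Suppose that $\Pi_{\mathcal L}$ embeds in $\mathcal C$, and that almost all $T_\ell$ act on its image by $\mathrm{tr}\,\rho_f(\mathrm{Frob}_\ell)$. Then $V_{\mathcal L}\cong V_f$.*

The proof uses two known facts.

- Colmez's functor $\mathbf V$ is exact and $\mathcal O_L$-linear on smooth torsion representations of finite length with a central character. It extends to residually finite length Banach representations by passage to the limit. We have $\mathbf V(\Pi_{\mathcal L})=V_{\mathcal L}$, which has determinant $\delta$ [Co2], [CDP].
- Let $g$ be a classical form whose smooth component at $p$ is induced from two characters that differ on $\mathbf Z_p^*$. The closure $\Pi_g$ in $\mathcal C$ of any copy of its locally algebraic component at $p$ is residually of finite length, and $\mathbf V(\Pi_g)$ is a subquotient of $\rho_g|_{\mathcal G}$. This combines Saito's theorem [Sa] with the computation of the universal completion, of which $\Pi_g$ is a quotient. See [BB] and [CDP, th. 1.3] for the non-ordinary case, and [BE, prop. 2.2.1] for the ordinary case.

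*Proof.* We first check that these $\Pi_g$ span a dense subspace. Choose smooth characters $\chi_1\ne\chi_2$ of $\mathbf Z_p^*$ with product $\zeta$. Let $\sigma$ be the associated principal series type of $\mathrm{GL}_2(\mathbf Z_p)$.

As a representation of $\mathrm{GL}_2(\mathbf Z_p)$, the space $\mathcal C$ is a finite sum of copies of the space of continuous functions $\phi$ on this group with central character $\zeta$. In the identity
$$\phi(x)=\sum_j\sigma_{1j}(x)\cdot\big(\sigma_{j1}(x^{-1})\phi(x)\big),$$
each bracket is a continuous function on $\mathrm{PGL}_2(\mathbf Z_p)$, hence a uniform limit of regular functions. So the locally algebraic vectors of smooth type $\sigma$ are dense. They are sums of classical forms $g$ of the above kind.

Fix $s\in\mathcal G$ and $k\ge1$. Put $\Pi^0=\Pi_{\mathcal L}\cap\mathcal C^0$. As $\Pi^0/p^k$ is finitely generated, it is contained in $\Theta/p^k$, where $\Theta$ is the intersection of $\mathcal C^0$ with a finite sum of spaces $\Pi_g$.

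By Cayley–Hamilton, $T_\ell-s-\delta(s)s^{-1}$ acts on $\mathbf V(\Pi_g)$ by the scalar $\mathrm{tr}\,\rho_g(\mathrm{Frob}_\ell)-\mathrm{tr}\,\rho_g(s)$. By Chebotarev's theorem we can choose $\ell$ so that this operator kills $\mathbf V(\Theta)/p^k$, and so that $\mathrm{tr}\,\rho_f(\mathrm{Frob}_\ell)\equiv\mathrm{tr}\,\rho_f(s)$ modulo $p^k$. Restriction to the submodule $\mathbf V(\Pi^0)/p^k$ gives
$$\mathrm{tr}(s\mid V_f)\equiv\mathrm{tr}(s\mid V_{\mathcal L})\pmod{p^k}.$$
So the two representations have the same trace. As $V_{\mathcal L}$ is irreducible, they are isomorphic. ∎
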